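\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathscr B}
\newcommand{\ub}{\mathscr U}
\newcommand{\pb}{\mathscr P}
\newcommand{\db}{\mathscr D}
\newcommand{\uu}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\us}{\mathbf U}
\newcommand{\hus}{\widehat{\mathbf U}}
\newcommand{\vs}{\mathbf V}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
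\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}
\newcommand{\dloc}{\dim_{\rm loc}}

\begin{document}

\title[Bifurcation sets for arbitrary digits or two bases]{Bifurcation sets for unique expansions with arbitrary digits or with two bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uu_q$ be the set of numbers with a unique expansion in base $q$, and let $H(q)$ be the entropy of these expansions. For the digits $0,1,\dots,M$, Allaart, Baker and Kong characterized the bifurcation points of $H$ by means of local dimensions. We extend their characterizations to every finite alphabet of real numbers. We then treat expansions in a pair of bases $Q=(q_0,q_1)$. Wherever the entropy is positive, its planar bifurcation set $\bb_2$ has local dimension $1+\dim_H\uu_Q$. We determine the local dimension of the set $\ub_2$ of univoque pairs, and show that it takes the value $2\dim_H\uu_Q$ precisely on $\overline{\ub_2}\cap\bb_2$. A global transversality inequality gives $\dim_H(\ub_2\setminus\bb_2)=2s^*\approx0.95685$, where $s^*$ is the root of an explicit equation.
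\end{abstract}
\maketitle

\section{Introduction}

Fix an alphabet $A=\{d_0<d_1<\dots<d_M\}$ of at least two real numbers, translated so that $d_0=0$. For $q>1$, a sequence $x=(x_i)\in A^\N$ is a \emph{$q$-expansion} of the number $\pi_q(x):=\sum_{i\ge1}x_iq^{-i}$. Every point of $[0,d_M/(q-1)]$ has a $q$-expansion exactly when
\[
q\le q_A:=1+\frac{d_M}{\max_j(d_{j+1}-d_j)}
\]
(see \cite{Pe}), and we consider this whole range. Let $\uu_q$ be the set of numbers with only one $q$-expansion, let $\us_q:=\pi_q^{-1}(\uu_q)$, and let $H(q):=h(\us_q)$ be its topological entropy. Logarithms are natural, and two sequences whose longest common prefix has length $n$ are at distance $e^{-n}$.

For the \emph{standard alphabet} $\{0,1,\dots,M\}$ much is known. The function $H$ is a Devil's staircase \cite{KKL,AK1}. Its plateaus were found in \cite{AlBK}, and the local dimension of its bifurcation set $\bb$ in \cite{KKLL}. Allaart, Baker and Kong \cite{ABK} compared $\bb$ with the set $\ub$ of bases in which $1$ has a unique expansion. They showed that the bifurcation points of $H$ are those at which $\ub$ has the largest possible local dimension, and they computed $\dim_H(\ub\setminus\bb)$. Allaart and Kong \cite{AK2} then found the dimension of $\ub$ in every interval. All these proofs depend on the combinatorics of one sequence, the quasi-greedy expansion of $1$. In this paper we drop the assumption that the digits are equally spaced and, for two digits, the assumption that they have the same base.

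\subsection{Entropy bifurcation set $\bb$}
The function $H$ is non-decreasing on $(1,q_A]$. Put
\[
\bb^L:=\{q:H(p)<H(q)\text{ for all }p<q\},\qquad \bb^R:=\{q:H(r)>H(q)\text{ for all }r>q\},
\]
and $\bb:=\bb^L\cap\bb^R$. For a general alphabet the number $1$ plays no role, so we need a substitute for $\ub$. Each subshift $Y$ has a \emph{threshold} $\tau(Y)$, such that $Y\subseteq\us_q$ if and only if $q>\tau(Y)$ (see Section~\ref{s3}). Let $\pb$ be the closure of the set of thresholds of periodic orbits. For the standard alphabet, $\pb\cap(1,M+1]$ is the set $\mathscr V$ of \cite{VKL}, which differs from $\ub$ by a countable set. Let $\hus_p$ be the set of sequences having a tail in $\us_p$.

\begin{main}\label{m1}
For every alphabet $A$ there is a countable set $\mathscr E$, disjoint from $\bb^L$, such that the following holds for all $q\in(1,q_A]$ with $H(q)>0$.
\begin{enumerate}[{\rm(a)}]
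\item $q\in\bb^L$ if and only if $\lim_{p\nearrow q}\dim_H(\bb\cap(p,q))=\dim_H\uu_q$.
\item These statements are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $q\in\bb^L\cup\mathscr E$;
\item $\dim_H(\us_q\setminus\hus_p)=\dim_H\us_q$ for all $p\in(1,q)$;
\item $\lim_{p\nearrow q}\dim_H(\pb\cap(p,q))=\dim_H\uu_q$.
\end{enumerate}
\end{enumerate}
\end{main}

On the right there are no exceptions, whatever the alphabet.

\begin{main}\label{m2}
For every alphabet $A$ and all $q\in(1,q_A)$ with $H(q)>0$, these statements are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $q\in\bb^R$;
\item $\dim_H(\us_r\setminus\hus_q)=\dim_H\us_r$ for all $r\in(q,q_A]$;
\item $\lim_{r\searrow q}\dim_H(\bb\cap(q,r))=\dim_H\uu_q$;
\item $\lim_{r\searrow q}\dim_H(\pb\cap(q,r))=\dim_H\uu_q$.
\end{enumerate}
\end{main}

\begin{remark}
These results extend Theorems 1, 1$'$ and 2 of \cite{ABK}. That paper shows that for the standard alphabet $\mathscr E$ has one point if $M\ge3$ is odd, and is empty otherwise. For a general alphabet we show only that each $q\in\mathscr E$ is the right endpoint of a plateau, or the threshold of a transitive subshift of finite type with entropy $H(q)$. In \cite{ABK}, statement (ii) has $\us_p$ in place of $\hus_p$. In that form Theorem~\ref{m1} is false for some alphabets (Example~\ref{ex}). Proposition~\ref{p34} gives the dimension of $\pb$ in every interval, as \cite[Theorem 4]{AK2} does for the standard alphabet.
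\end{remark}

\subsection{Planar bifurcation sets $\bb_2$ and $\ub_2$}
Now give the digits $0$ and $1$ their own bases $q_0,q_1>1$. For $Q=(q_0,q_1)$ and $c\in\{0,1\}^\N$ put
\[
\pi_Q(c):=(q_1-1)\sum_{k\ge1}\frac{c_k}{q_{c_1}\cdots q_{c_k}}\in[0,1],\qquad \theta=\theta(Q):=(q_0-1)(q_1-1).
\]
If $\theta\ge1$, all but countably many expansions are unique. So we work in the region $\db:=\{Q:\theta<1\}$ and take closures there. Define $\uu_Q$, $\us_Q$ and $H(Q)$ as before. Let $a_Q$ be the lexicographically largest expansion of $1-1/q_1$ not ending in $0^\f$, and let $b_Q$ be the smallest expansion of $1/q_0$ not ending in $1^\f$. With $\si$ the left shift, set
\[
\ub_2:=\{Q\in\db:\si a_Q,\si b_Q\in\us_Q\},\qquad
\bb_2:=\{Q\in\db:H\text{ is not locally constant at }Q\}.
\]
On the diagonal these are the sets $\ub$ and $\overline\bb$ of the alphabet $\{0,1\}$.

Komornik, Steiner and Zou \cite{KSZ} found the region where $H>0$, and Lu, Steiner and Zou \cite{LSZ} computed $\dim_H\uu_Q$. Hu, Alcaraz Barrera and Zou \cite{HAZ} proved that the univoque pairs form a set of dimension $2$. We determine the local dimensions
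\[
\dloc(E,Q):=\lim_{\de\to0}\dim_H(E\cap B(Q,\de))
\]
of $\bb_2$ and $\ub_2$. For $Q\in\overline{\ub_2}$ let $K_Q$ be the largest chain transitive subshift (see Section~\ref{s2}) that contains $a_Q$ and has no element strictly between $a_Q$ and $b_Q$.

\begin{main}\label{m3}
For every $Q\in\overline{\ub_2}$,
\begin{equation}\label{eloc}
\dloc(\ub_2,Q)=2\dim_H\pi_Q(K_Q).
\end{equation}
Moreover, the following holds for every $Q\in\db$ with $H(Q)>0$.
\begin{enumerate}[{\rm(a)}]
\item $Q\in\bb_2$ if and only if $\dloc(\bb_2,Q)=1+\dim_H\uu_Q$.
\item These statements are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $Q\in\overline{\ub_2}\cap\bb_2$;
\item $\dloc(\ub_2\cap\bb_2,Q)=2\dim_H\uu_Q$;
\item $\dloc(\ub_2,Q)=2\dim_H\uu_Q$.
\end{enumerate}
\end{enumerate}
\end{main}

\subsection{The difference set $\ub_2\setminus\bb_2$}
By \cite[Theorem 4]{ABK}, the diagonal meets $\ub_2\setminus\bb_2$ in a set of dimension about $0.3687$. The dimension of the whole set is more than twice this number, but it is still less than one.

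\begin{main}\label{m4}
Let $\xi\approx0.644584$ be the root in $(0,1)$ of $2x^3-3x^2-2x+2=0$, and let $s^*$ be the solution of
\[
\Big(\frac{1-\xi}{1+\xi-\xi^2}\Big)^{s}(1+\xi^s)=1.
\]
Then $\dim_H(\ub_2\setminus\bb_2)=2s^*\approx0.95685$.
\end{main}

To prove this we cover $\ub_2\setminus\bb_2$ by renormalization boxes and find the exact dimension of $\ub_2$ in each box (Theorem~\ref{t61}). We do not treat several bases with more than two digits.

Several tools have antecedents. The way we prescribe thresholds follows Moreira's work on the Lagrange spectrum \cite{Mo}, and Lemma~\ref{l32} is a version of an argument of Hofbauer \cite{Ho}. The factor $2$ in \eqref{eloc} has a precursor in Labarca and Moreira's study \cite{LaM} of the symbolic set of kneading pairs. That a kneading pair determines its bases goes back to \cite{KSZ,HAZ}; what we need is the quantitative form in Lemma~\ref{l42}. Constancy of the entropy on renormalization boxes is known from \cite{BSV} and \cite[Theorem 1.6]{LSZ}, and obtaining a renormalization from a completely invariant set is an idea of Ding \cite{Di}.

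Section~\ref{s2} collects facts on subshifts, and Section~\ref{s3} proves Theorems~\ref{m1} and~\ref{m2}. Section~\ref{s4} contains the transversality inequality. Theorems~\ref{m3} and~\ref{m4} are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Subshifts}\label{s2}

We write $\prec$ for the lexicographic order and $x|_n$ for $x_1\dots x_n$. Give each letter $d$ a weight $r_d\in(0,1)$, and for a word $w$ let $r_w$ be the product of the weights of its letters. Put $\rho(x,y):=r_w$, where $w$ is the longest common prefix of $x$ and $y$.

A \emph{subshift} is a closed set $Y$ with $\si Y\subseteq Y$. Its Hausdorff and box dimensions for $\rho$ both equal the critical exponent $\dim Y$ of $\sum r_w^s$, summed over the words of $Y$ (Bowen's formula; see \cite{Ba}). If all weights are $1/e$, then $\dim Y=h(Y)$. By subadditivity, $\dim Y_n\to\dim Y$ when $Y_n$ decreases to $Y$.

A \emph{basic set} is a transitive sofic subshift of positive entropy. We use the following standard facts (cf.~\cite{LiM}). A basic set has no isolated points. Its periodic points are dense, and its points with dense orbit have full dimension. Its largest and smallest elements with a given first letter are eventually periodic. By the Perron--Frobenius theorem, every proper subshift of a basic set has strictly smaller dimension.

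For a finite set $\W$ of words, let $X_\W$ be the set of all shifts of elements of $\W^\N$. If $\W$ is uniquely decodable and has at least two words, then $X_\W$ is a basic set, and its dimension $s$ solves $\sum_{w\in\W}r_w^s=1$.

Let $Y^{(N)}$ be the subshift of finite type (SFT) formed by the sequences whose words of length $N$ all occur in $Y$. We call $Y$ \emph{chain transitive} if every $Y^{(N)}$ is transitive. Transitive subshifts are chain transitive. The property passes to decreasing intersections, and to the closure of a union of subshifts with a common point.

\begin{lemma}\label{l21}
Let $Y_0\subseteq Y$ be basic sets, let $F$ be a finite set of eventually periodic sequences, and let $\ep>0$. Then there exist:
\begin{enumerate}[{\rm(i)}]
\item a set $\mathcal L$ of words with $\mathcal L^\N\subseteq Y$, such that every word of $Y$ extends to a word of $\mathcal L$ by adding boundedly many letters at both ends;
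\item a word $z\in\mathcal L$ with $z^\f\in Y_0$ that occurs in no element of $F$;
\item a finite set $\W\subseteq\mathcal L$ of words of equal length, all beginning with $z$ and one of them a power of $z$, such that $\dim X_\W>\dim Y-\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z^\f\in Y_0$ which is not a tail of an element of $F$, and present $Y$ by an irreducible labeled graph. After passing to a power, $z$ satisfies (ii) and labels a loop at some vertex. Let $\mathcal L$ be the set of labels of loops at this vertex.

For $s<\dim Y$, the sum of $r_w^s$ over the words of $Y$ of length $n$ tends to infinity. Extend each of these words to a loop beginning with $z$. There are boundedly many choices for the lengths added. So for large $n$ we obtain a set of loops of equal length with $\sum r_w^s>1$. Let $\W$ consist of their $|z|$-fold concatenations and the power of $z$ of the same length.
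\end{proof}

\section{Characterizations of $\bb^L$ and $\bb^R$}\label{s3}

In this section all weights are $1/e$. Put $\overline x:=(d_M-x_i)$, $d_{-1}:=-\f$ and $d_{M+1}:=\f$. Let $q\le q_A$ and $x_1=d_j$. Then all expansions of $\pi_q(x)$ begin with $d_j$ if and only if
\begin{equation}\label{e31}
\pi_q(\si x)<d_{j+1}-d_j\qquad\text{and}\qquad\pi_q(\overline{\si x})<d_j-d_{j-1}.
\end{equation}
Equivalently, $\pi_q(x)$ lies in the open interval
\[
G_{d_j}:=\Big(\frac{d_{j-1}+d_M/(q-1)}q,\ \frac{d_{j+1}}q\Big).
\]
These intervals are disjoint, and some may be empty.

Let $\phi(x)$ be the infimum of all $q>1$ satisfying \eqref{e31}. Each left side of \eqref{e31} is zero or strictly decreasing in $q$. So \eqref{e31} says that $\phi(x)<q$, and its non-strict form says that $\phi(x)\le q$. In particular $\phi$ is continuous. Let $\ep_N\to0$ be its largest oscillation on a cylinder of length $N$. We have $\us_q=\{x:\phi(\si^nx)<q\ \forall n\ge0\}$, and we set
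\[
\vs_q:=\{x:\phi(\si^nx)\le q\ \forall n\ge0\},\qquad\tau(Y):=\max_Y\phi .
\]
Note that $\tau(Y)\le\tau(Y^{(N)})\le\tau(Y)+\ep_N$. Hence $\tau(Y)\in\pb$ for every chain transitive $Y$.

\begin{lemma}\label{l31}
Let $1<p\le q\le q_A$.
\begin{enumerate}[{\rm(i)}]
\item If $x\prec x'$ lie in $\vs_q$ and first differ at place $n$, then
\[
q^n(\pi_q(x')-\pi_q(x))\ge\pi_q(\si^nx')\ge\frac{d_M}{q-1}-\frac{d_M}{q_A-1}.
\]
\item $\vs_q\setminus\us_q$ is countable, and $H(q)=h(\vs_q)=\dim_H\us_q$.
\item $\dim_H(\phi(Y)\cap[p,\f))\le h(Y)/\log p$ for every subshift $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the non-strict form of \eqref{e31} for $\si^{n-1}x$ and $\si^{n-1}x'$. It shows that $\pi_q(x)=\pi_q(x')$ forces $x'$ to end in $0^\f$. So only countably many elements of $\vs_q$ give equality in \eqref{e31}, and (ii) follows.

For (iii), let $x|_n=x'|_n$ and $t=\phi(x)\ge t'=\phi(x')\ge p$. Up to reflection, $\pi_t(\si x)=g$, where $g=d_{j+1}-d_j$ and $x_1=d_j$. Then
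\[
g\ge\pi_{t'}(\si x')\ge\pi_{t'}(\si x)-O(p^{-n})\ge gt/t'-O(p^{-n}).
\]
Thus $t-t'=O(p^{-n})$.
\end{proof}

Fix $q$ for the moment. Put $f_d(t):=(t+d)/q$, and for $w=w_1\dots w_n$ put
\[
f_w:=f_{w_1}\circ\dots\circ f_{w_n},\qquad J_w:=\bigcap_{k=0}^{n-1}f_{w_1\dots w_k}(G_{w_{k+1}}).
\]
For a compact interval $B$ with rational endpoints let $\W_B:=\{w:f_w(B)\subseteq B\cap J_w\}$. This set is closed under concatenation, and $X_\W\subseteq\us_q$ for every finite $\W\subseteq\W_B$. Let $R_B$ be the set of sequences with infinitely many prefixes in $\W_B$. Covering $R_B$ by the corresponding cylinders gives
\begin{equation}\label{e32}
\dim_HR_B\le\limsup_{n\to\f}\frac1n\log\#(\W_B\cap A^n)\qquad\text{if }R_B\ne\emptyset.
\end{equation}

\begin{lemma}\label{l32}
Outside a set of dimension zero, every $x\in\us_q$ has a tail in some $R_B$.
\end{lemma}

\begin{proof}
Let $t_n:=\pi_q(\si^nx)$ and $\de_n:=q^n\operatorname{dist}(t_0,\R\setminus J_{x|_n})$. Suppose that $\de_n>\de>0$ along a subsequence. We may assume that $t_n$ converges along it. Choose $B$ of length less than $\de$ with the limit in its interior, and fix a large $k$ in the subsequence. For all large $n$ in the subsequence, the word $w=x_{k+1}\dots x_n$ satisfies $f_w(B)\subseteq J_w$. Also $f_w(B)\subseteq B$, because $f_w(B)$ is a short interval containing $t_k$. So $\si^kx\in R_B$.

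It remains to show that the $x$ with $\de_n\to0$ form a set of dimension zero. Call $w$ \emph{critical} if $J_w$ is non-empty and shares a finite endpoint with $G_{w_1}$. Prefixes of critical words are critical, and there are at most $2M$ critical words of each length.

The endpoint of $J_{x|_n}$ nearest to $t_0$ is $f_{x|_k}(t)$, where $k<n$ and $t$ is an endpoint of $G_{x_{k+1}}$. Hence $x_{k+1}\dots x_n$ is critical, and $|t_k-t|\le\de_n$. Fix $L$. If $\de_n$ is small enough, then $x_{k+1}\dots x_{k+L}$ is critical too. So every place $n\ge n_0(x)$ lies in an occurrence of a critical word of length at least $L$.

In a minimal cover of $[n_0,n]$ by such occurrences, the $i$-th and the $(i+2)$-th are disjoint, so there are at most $2n/L+2$ of them. The word $x|_n$ is determined by $x|_{n_0}$, by their starting places, and by one of $2M$ choices for each. For fixed $n_0$, the exponential growth rate of the number of such words is bounded by a quantity that depends only on $L$ and tends to $0$ as $L\to\f$.
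\end{proof}

\begin{lemma}\label{l33}
Let $Y$ be a basic set with $1<p<\tau(Y)<q_A$. Then
\[
\dim_H\{\tau(Z):Z\subseteq Y\text{ chain transitive},\ \tau(Z)>p\}\ge\frac{h(Y)}{\log\tau(Y)}.
\]
This remains true if $Z$ must contain a given basic set $Y_0\subseteq Y$ with $\tau(Y_0)\le p$.
\end{lemma}

\begin{proof}
Let $F$ consist of the largest and smallest elements of $Y$ with each first digit. By Lemma~\ref{l31}(i), $F$ contains all points of $Y$ at which $\phi$ is maximal. Apply Lemma~\ref{l21}. (If no $Y_0$ is given, use $Y$ there and omit $Y_0$ below.) Every element of $X_\W$ contains $z$, so $\tau(X_\W)<\tau(Y)$. Increasing $p$, we may assume that $\tau(X_\W)+\ep_N<p$ for some $N$.

Choose $w\in\mathcal L$ containing a word on whose cylinder $\phi>p$. For $y\in\W^\N$ the subshift
\[
Z_y:=Y_0\cup X_\W\cup\{\si^i(z^kwy):i,k\ge0\}\subseteq Y
\]
is chain transitive, and $\tau(Z_y)>p$. Moreover $\tau(Z_y)=\phi(vy)$ for a non-empty suffix $v$ of $z^Nw$. Pass to a set of $y$ of dimension $h(X_\W)$ on which $v$ is fixed and the same inequality in \eqref{e31}, say the first, becomes an equality.

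Let $y,y'$ in this set first differ at place $n$, and let $t=\tau(Z_y)\ge t'=\tau(Z_{y'})$. Then $x=\si(vy)$ and $x'=\si(vy')$ lie in $\vs_t$, and $\pi_t(x)=\pi_{t'}(x')$. By Lemma~\ref{l31}(i),
\[
c\,\tau(Y)^{-n}\le|\pi_t(x)-\pi_t(x')|=\pi_{t'}(x')-\pi_t(x')\le C(t-t')
\]
with constants $c,C>0$. So these thresholds have dimension at least $h(X_\W)/\log\tau(Y)$. Let $\ep\to0$.
\end{proof}

Write $\gamma(p,r):=\sup\{h(Y):Y\text{ basic},\ p<\tau(Y)<r\}$, with $\sup\emptyset=0$.

\begin{proposition}\label{p34}
For $1<p<r\le q_A$ we have $\dim_H(\us_r\setminus\hus_p)=\gamma(p,r)$ and
\[
\dim_H(\pb\cap(p,r))=\sup\Big\{\frac{h(Y)}{\log\tau(Y)}:Y\text{ basic},\ p<\tau(Y)<r\Big\}.
\]
\end{proposition}

\begin{proof}
If $p<\tau(Y)<r$, the points with dense orbit in $Y$ lie in $\us_r\setminus\hus_p$. This gives the lower bound in the first formula. For the upper bound apply Lemma~\ref{l32} in base $r$, together with Lemma~\ref{l31}(ii). Outside a set of dimension zero, every $x\in\us_r\setminus\hus_p$ has a tail in $R_B\setminus\vs_p$ for some $B$. For such $B$, some $w\in\W_B$ contains a word on whose cylinder $\phi>p$. With $\W=\{w\}\cup(\W_B\cap A^n)$ we have $p<\tau(X_\W)<r$. So \eqref{e32} gives $\dim_HR_B\le\gamma(p,r)$.

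The lower bound in the second formula follows from Lemma~\ref{l33}. For the upper bound let $t=\lim\tau(O_k)$, with $O_k$ periodic orbits, and fix $N$. Infinitely many $O_k^{(N)}$ equal the same transitive SFT $Z$, so $t\in\phi(Z)\cap[\tau(Z)-\ep_N,\f)$. There are finitely many possible $Z$. If $t$ stays in a compact part of $(p,r)$ and $N$ is large, they satisfy $p<\tau(Z)<r$. Apply Lemma~\ref{l31}(iii) and let $N\to\f$.
\end{proof}

Lemma~\ref{l31}(i) gives $H(p)\le\log p$ for $p<q_A$. Letting $p\to1$ in the first formula, we get
\begin{equation}\label{e33}
H(q)=\sup\{h(Y):Y\text{ basic},\ \tau(Y)<q\}.
\end{equation}
So $H$ is left continuous. It is right continuous because $\vs_q=\bigcap_{r>q}\vs_r$. On a subshift contained in $\us_q$, the map $\pi_q$ sends different cylinders of length one to disjoint compact sets, and so it is bi-Lipschitz for the weights $1/q$. Thus \eqref{e33} also gives $\dim_H\uu_q=H(q)/\log q$.

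\begin{lemma}\label{l35}
If $0<H(p)<H(r)$, then $\dim_H(\bb\cap(p,r))\ge H(p)/\log r$.
\end{lemma}

\begin{proof}
Let $D$ be the set of points of $(p,r)$ at which $H$ is not locally constant. It is non-empty, relatively closed and without isolated points, and $D\setminus\bb$ is countable. For a basic set $Y_0$ and $t\ge\tau(Y_0)$, let $C_t$ be the largest chain transitive subshift of $\vs_t$ containing $Y_0$. The function $t\mapsto h(C_t)$ is non-decreasing, right continuous and at most $H$. Hence
\[
D(Y_0):=\{t\in D:t\ge\tau(Y_0),\ h(C_t)=H(t)\}
\]
is closed in $D$.

These countably many sets cover $D$. Indeed, let $C$ be the support of an ergodic measure of maximal entropy on $\vs_t$. By Lemma~\ref{l32}, some $C\cap R_B$ has positive dimension. The closure of the union of all $X_\W$ with $\W\subseteq\W_B$ is chain transitive. It contains $R_B$, so it meets $C$. By \eqref{e32} it contains a basic set $Y_0$, and then $t\in D(Y_0)$.

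By Baire's theorem there are $Y_0$ and $t_1<t_2$ in $D$ such that $H(t_1)<H(t_2)$ and $D\cap[t_1,t_2]\subseteq D(Y_0)$. By monotonicity, $h(C_t)=H(t)$ on all of $[t_1,t_2]$. Choose $t<t_2$ with $H(t)>H(t_1)$. For large $N$, the basic set $Y=C_t^{(N)}$ has $t_1<\tau(Y)<t_2$ and $h(Y)\ge H(p)$.

By Lemma~\ref{l33} it now suffices to show that $q=\tau(Z)$ lies in $D$ whenever $Z\supseteq Y_0$ is chain transitive and $t_1<q<t_2$. Let $t_1<t<q$. For large $N$ we have $\tau(C_t^{(N)})<q$, whereas $Z\subseteq C_q$. So $C_t^{(N)}$ is a proper subshift of $C_q^{(N)}$, and
\[
H(t)\le h(C_t^{(N)})<h(C_q^{(N)})\le H(q+\ep_N).
\]
Thus $q\in D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{m1} and \ref{m2}]
Put $\gamma_-(q):=\lim_{p\nearrow q}\gamma(p,q)$ and $\gamma_+(q):=\lim_{r\searrow q}\gamma(q,r)$. By Proposition~\ref{p34}, the one-sided local dimensions of $\pb$ at $q$ are $\gamma_\pm(q)/\log q\le\dim_H\uu_q$. By \eqref{e33},
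\begin{equation}\label{e34}
H(p)<H(r)\quad\Longrightarrow\quad\gamma(p,r)=H(r).
\end{equation}
In particular $\bb\subseteq\pb$. With Lemma~\ref{l35} and the continuity of $H$, this shows that the left local dimension of $\bb$ equals $\dim_H\uu_q$ for $q\in\bb^L$. For $q\notin\bb^L$ it is zero. This proves Theorem~\ref{m1}(a), and in the same way (i)$\Leftrightarrow$(iii) in Theorem~\ref{m2}.

In Theorem~\ref{m1}(b), both (ii) and (iii) say that $\gamma_-(q)=H(q)$, and by \eqref{e34} this holds on $\bb^L$. Let $\mathscr E:=\{q\notin\bb^L:\gamma_-(q)=H(q)>0\}$. In Theorem~\ref{m2}, \eqref{e34} and Proposition~\ref{p34} give (i)$\Rightarrow$(ii)$\Rightarrow$(iv). It remains to show that $\mathscr E$ is countable and that (iv)$\Rightarrow$(i).

Suppose that $H$ is constant and positive on some interval $[q,r]$, and that $Y_k$ are basic sets with $\tau(Y_k)\to q$ and $h(Y_k)\to H(q)$. Passing to a subsequence, for each $N$ we have $Y_k^{(N)}=Z_N$ for all large $k$. The $Z_N$ are decreasing transitive SFTs with $q\le\tau(Z_N)\le q+\ep_N$, and $h(Z_N)=H(q)$ for large $N$. So they are eventually equal to one SFT $Z$, and $\tau(Z)=q$. Thus $q$ belongs to a countable set. All other points of $\mathscr E$ are right endpoints of plateaus, so $\mathscr E$ is countable. Moreover $Y_k\subseteq Z$, and hence $\tau(Y_k)\le q$, for large $k$. This shows that $\gamma_+(q)<H(q)$ when $q\notin\bb^R$.
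\end{proof}

\begin{example}\label{ex}
Let $A=\{0,2,5,8,11,13\}$ and $11/3<q<4$. Then $\{5,8\}^\N\subseteq\us_q$. Since $13/(q-1)-3>5/q$, the digits $0$ and $2$ can only follow $0$ in $\vs_q$, and likewise $11$ and $13$ can only follow $13$. So $H(q)=\log2$ on this interval. The equation $\pi_q(5\,8^\f)=2$ has the root $(7+\sqrt{73})/4\in(11/3,4)$. Hence for uncountably many $q$ in the interval we have $\pi_q(x)=2$ for some $x\in\{5,8\}^\N$ with infinitely many digits $8$. If $p<q$, $x_n=8$ and $n$ is large, then $0x_1\dots x_{n-1}5\,\{5,8\}^\N\subseteq\us_q\setminus\us_p$. Thus $\dim_H(\us_q\setminus\us_p)=\dim_H\us_q$ for all $p<q$, although $q\notin\bb^L$.
\end{example}

\section{Two bases and transversality}\label{s4}

From now on the alphabet is $\{0,1\}$. For $Q\in\db$ we use the weights $r_i=r_i(Q):=1/q_i$, and we write $\rho_Q$ and $\dim_Q$ for the resulting metric and Hausdorff dimension. The map $\pi_Q$ is the coding map of $f_0(t):=r_0t$ and $f_1(t):=r_1t+1-r_1$. The images of $[0,1]$ under these maps overlap in the \emph{hole} $[1-r_1,r_0]$. Put
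\[
S_Q(c):=\sum_{k:\,c_{k+1}\ne c_1}r_{c|_k}=\begin{cases}\pi_Q(c)/(1-r_1)&\text{if }c_1=0,\\(1-\pi_Q(c))/(1-r_0)&\text{if }c_1=1.\end{cases}
\]
Then $\us_Q=\{c:S_Q(\si^nc)<1\ \forall n\ge0\}$. Define $\vs_Q$ in the same way with $\le$. Since the hole has positive length, $\pi_Q$ is bi-Lipschitz on $(\vs_Q,\rho_Q)$.

The sum $S_Q(c)$ is non-increasing in each base. We have $\vs_Q\subseteq\us_P$ if $Q<P$, meaning that both coordinates of $P$ are larger. By compactness, an SFT containing $\vs_Q$ contains $\vs_P$ for all $P$ near $Q$, and a subshift contained in $\us_Q$ is contained in $\us_P$ for all $P$ near $Q$.

Exchanging the two digits and the two bases is a symmetry, and we often treat only one of two symmetric cases. If $a$ begins with $0$ and $b$ with $1$, let $\Omega(a,b)$ be the set of sequences with no shift in the open interval $(a,b)$. The \emph{extremes} of a subshift are its largest element beginning with $0$ and its smallest element beginning with $1$.

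\begin{lemma}\label{l41}
If $S_Q(a),S_Q(b)\le1$, then $\Omega(a,b)\subseteq\vs_Q$. If $S_Q(a)=S_Q(b)=1$ and neither sequence is eventually constant, then $\vs_Q=\Omega(a,b)$, and $S_Q<1$ on $\vs_Q\setminus\{a,b\}$.
\end{lemma}

\begin{proof}
Let $c$ maximize $D=\pi_Q(c)-(1-r_1)$ among the elements of $\Omega(a,b)$ beginning with $0$. If $D>0$, then $c=w0c'$ and $a=w1a'$ with $w$ non-empty. This gives $D\le r_w(\pi_Q(0c')-\pi_Q(1a'))\le r_wD$, which is absurd.

For the second claim let $c\in\vs_Q$ begin with $0$. If $c=w0c'$ and $a=w1a'$, then $\pi_Q(0c')\le1-r_1<\pi_Q(1a')$, so $S_Q(c)<1$. If $c=w1c'$ and $a=w0a'$, then $\pi_Q(1c')\ge r_0>\pi_Q(0a')$, so $S_Q(c)>1$, which is impossible.
\end{proof}

Call $(a,b)$ \emph{regular} if $a$ begins with $01$, $b$ begins with $10$, neither is eventually constant, and the runs of ones in $a$ and of zeros in $b$ are bounded. The pair $(a_Q,b_Q)$ is regular. Indeed, by maximality every shift of $a_Q$ beginning with $0$ satisfies $S_Q\le1<S_Q(01^\f)$. Hence $\vs_Q=\Omega(a_Q,b_Q)$, and $\vs_Q\setminus\us_Q$ is countable.

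On the space of bases we use the metric
\[
\Delta(P,Q):=\max_{i=0,1}|\log(p_i-1)-\log(q_i-1)|,
\]
which is locally equivalent to the Euclidean one. The derivative of $\log\log q$ with respect to $\log(q-1)$ is $(1-1/q)/\log q\le1$. So for all words $w$,
\begin{equation}\label{e41}
r_w(Q)^{e^{\de}}\le r_w(P)\le r_w(Q)^{e^{-\de}},\qquad\de=\Delta(P,Q).
\end{equation}
In particular, $\dim_P$ and $\dim_Q$ differ by a factor of at most $e^\de$.

Let $\Lambda(t):=\log(t/(1-t))$, and for a regular pair put
\[
F_a(Q):=\Lambda(\pi_Q(\si^2a))-\Lambda(\theta),\qquad F_b(Q):=\Lambda(1-\pi_Q(\si^2b))-\Lambda(\theta).
\]
Since $a$ begins with $01$,
\begin{equation}\label{e42}
\pi_Q(a)-(1-r_1)=r_0r_1(\pi_Q(\si^2a)-\theta),\qquad r_0-\pi_Q(a)=r_0r_1(1-\pi_Q(\si^2a)).
\end{equation}
So $F_a(Q)$ has the sign of $S_Q(a)-1$, and similarly for $b$.

\begin{lemma}[Transversality]\label{l42}
For a regular pair $(a,b)$ there is a unique $P=Q(a,b)\in\db$ with $S_P(a)=S_P(b)=1$. For every $Q\in\db$,
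\begin{equation}\label{e43}
\Delta(P,Q)\le\max\{|F_a(Q)|,|F_b(Q)|\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ bound the runs. For fixed $r_1\in(0,1)$, the sum $S(a)$ increases from $0$ to $1/(1-r_1)$ as $r_0$ goes from $0$ to $1$. So $S(a)=1$ defines $r_0$ as a continuous function of $r_1$, and $r_0\ge1/(n+1)$ because $S(a)\le nr_0/(1-r_0)$. On this curve $S(b)\le nr_1/(1-r_1)<1$ for small $r_1$. For $r_1$ near $1$, the first two terms of $S(b)$ add up to more than $1$. So a solution exists. It lies in $\db$ since $1-r_1=\pi_P(a)<r_0$. Uniqueness will follow from \eqref{e43}.

Consider the flow $Q_t:=(1+e^{-t}(q_0-1),\,1+e^t(q_1-1))$. It preserves $\theta$, and along it $\dot r_0=r_0(1-r_0)$ and $\dot r_1=-r_1(1-r_1)$. Write $\pi=\pi_{Q_t}$ and $E(c):=\dot\pi(c)-\pi(c)(1-\pi(c))$. Differentiating $\pi(ic)=f_i(\pi(c))$ gives
\[
E(ic)=r_iE(c)+r_i(1-r_i)\,\pi(c)(1-\pi(c)),\qquad i=0,1.
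\]
As $E$ is bounded in $c$, iteration shows that $E\ge0$. That is, $\frac d{dt}\Lambda(\pi(c))\ge1$ for non-constant $c$. Therefore
\begin{equation}\label{e44}
\frac d{dt}F_a(Q_t)\ge1,\qquad\frac d{dt}F_b(Q_t)\le-1.
\end{equation}

Let $\de=\Delta(P,Q)>0$. By symmetry assume that it is attained for $i=0$. If $q_0>p_0$, then $Q_\de$ has first coordinate $p_0$ and second coordinate at least $p_1$. So $F_a(Q_\de)\le0$, and $F_a(Q)\le-\de$ by \eqref{e44}. If $q_0<p_0$, then in the same way $F_a(Q_{-\de})\ge0$ and $F_a(Q)\ge\de$.
\end{proof}

By \eqref{e43}, $Q(a,b)$ depends continuously on the regular pair $(a,b)$.

\begin{lemma}\label{l43}
Every point of $\db$ has a neighborhood and a constant $C$ such that for $P,Q$ in this neighborhood:
\begin{enumerate}[{\rm(i)}]
\item $\Delta(P,Q)\le C\max\{\rho_Q(a_P,a_Q),\rho_Q(b_P,b_Q)\}$;
\item if $a_P\in\vs_P$ and $a_Q\in\vs_Q$, then $\rho_Q(a_P,a_Q)\le C\Delta(P,Q)$, and likewise for $b$.
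\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi_Q(\si^2a_Q)=\theta(Q)$, we have $F_{a_P}(Q)=O(\rho_Q(a_P,a_Q))$ when this distance is small. So (i) follows from \eqref{e43}.

For (ii) write $a_P=wc$ and $a_Q=wc'$ with $c_1\ne c_1'$. The functions $Q\mapsto\pi_Q(c)$ are locally Lipschitz, uniformly in $c$. The points $\pi_P(c)$ and $\pi_Q(c')$ lie on opposite sides of their holes. So in a small neighborhood $|\pi_Q(c)-\pi_Q(c')|\ge\kappa$ for a constant $\kappa>0$. Thus
\[
\kappa r_w(Q)\le|\pi_Q(a_P)-\pi_Q(a_Q)|\le|S_Q(a_P)-1|=|S_Q(a_P)-S_P(a_P)|=O(\Delta(P,Q)).\qedhere
\]
\end{proof}

\begin{lemma}\label{l44}
Let $Y$ be a basic set with bounded runs and extremes $\al,\be$. Fix any weights and $\ep>0$. There is a basic set $X\subseteq Y$ with $\dim X>\dim Y-\ep$ and, for all large $n$, there are sets $E,E'\subseteq Y$ of dimension $\dim X$ such that for all $(a,b)\in E\times E'$:
\begin{enumerate}[{\rm(i)}]
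\item $a|_n=\al|_n$ and $b|_n=\be|_n$, and both $a$ and $b$ have $\omega$-limit set $X$;
\item no $\si^ka$ or $\si^kb$ with $k\ge1$ lies in $[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\al=w\be$, then $\al$ is the only element of $Y$ beginning with $w1$. As $Y$ has no isolated points, neither extreme is a shift of the other. Both are eventually periodic, so a long prefix of one does not occur in the other.

Apply Lemma~\ref{l21} with $F=\{\al,\be\}$, and let $X=X_\W$. Extend $\al|_n$ by boundedly many digits to a word $w$ with $w\W^\N\subseteq Y$, and let $y\in\W^\N$ have a dense orbit in $X$. Such $y$ form a set of full dimension. A long word of $wy$ that avoids $z$ lies within the prefix $\al|_n$, up to boundedly many digits. So for large $n$ the word $\be|_n$ does not occur in $wy$, and $\al|_n$ can only start inside $w$.

Hence $wy$ has a largest shift $a$ beginning with $0$, and $a=w'y$ for a suffix $w'$ of $w$. Let $E$ consist of these sequences $a$, for a fixed $w'$ that occurs for a set of $y$ of full dimension. Construct $E'$ symmetrically. Then (i) holds. The proper shifts of $a$ beginning with $0$ are smaller than $a$, since $a$ is not periodic. Those beginning with $1$ lie in $Y$ and do not begin with $\be|_n$, so they exceed $b$. This gives (ii).
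\end{proof}

By Lemma~\ref{l41}, for these pairs $P=Q(a,b)$ lies in $\ub_2$, and $(a_P,b_P)=(a,b)$. These points tend to $Q(\al,\be)$ as $n\to\f$, and $E\times E'$ has dimension at least $2\dim X$. So Lemma~\ref{l43}(ii) and \eqref{e41} give
\begin{equation}\label{e45}
\dloc(\ub_2,Q(\al,\be))\ge2\dim_{Q(\al,\be)}Y .
\end{equation}

\section{Characterizations of $\bb_2$}\label{s5}

\begin{definition}
A pair of words $u=01\dots$ and $v=10\dots$ is \emph{admissible} if neither is a proper power, $u^\f$ and $v^\f$ have different orbits, and $u^\f,v^\f\in\Omega(u^\f,v^\f)$. We write $X_{u,v}:=X_{\{u,v\}}$. A pair of sequences $(a,b)$ lies in the \emph{box} of $(u,v)$ if
\[
u^\f\prec a\prec uv^\f\qquad\text{and}\qquad vu^\f\prec b\prec v^\f .
\]
\end{definition}

\begin{lemma}\label{l52}
Let $(u,v)$ be admissible.
\begin{enumerate}[{\rm(i)}]
\item The extremes of $X_{u,v}$ are $uv^\f$ and $vu^\f$.
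\item $\Omega(u^\f,v^\f)$ contains a basic set $X'\not\subseteq X_{u,v}$ with $\dim X'=\dim X_{u,v}$ for all weights.
\item Let $(a,b)$ lie in the box of $(u,v)$. Then $\Omega(a,b)\cap(u^\f,v^\f)\subseteq\{u,v\}^\N$. Every basic set $K\subseteq\Omega(a,b)$ meeting $(u^\f,v^\f)$ satisfies $K\subseteq X_{u,v}$ and $\dim K<\dim\Omega(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the union of the orbits of $u^\f$ and $v^\f$. It misses $(u^\f,v^\f)$.

(i) It suffices to show that $wc\notin(u^\f,v^\f)$ when $c\in\{u,v\}^\N$ and $w$ is a non-empty proper suffix of $u$. Otherwise $wu^\f\lle wc\prec v^\f$. Since $wu^\f\in F\setminus\{u^\f\}$, we get $wu^\f\prec u^\f\prec wc$. Then $\si^{|w|}u^\f\in(u^\f,c)$, a contradiction.

(ii) The smallest element of $F$ is $\si v^\f$ and the largest is $\si u^\f$. So $F$ has consecutive elements $(v')^\f\prec(u')^\f$, where $u'$ and $v'$ are cyclic permutations of $u$ and $v$. For $c$ in the orbit of $u^\f$, let $I_c$ be the closed interval from the preceding element of $F$ to $c$. For $c$ in the orbit of $v^\f$, let $I_c$ go from $c$ to the next element of $F$.

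No $I_c$ equals $[u^\f,v^\f]$. So both endpoints of $I_c$ begin with $c_1$, and $c_1I_{\si c}\subseteq I_c$. Since $I_{(u')^\f}=I_{(v')^\f}$, the set $X':=X_{\{u',v'\}}$ lies in $\bigcup I_c$, and hence in $\Omega(u^\f,v^\f)$. The words $u'$ and $v'$ do not commute, so they are uniquely decodable, and they have the same weights as $u$ and $v$. Finally, $uv$ does not occur in $X'$, so $X'\cap X_{u,v}$ is countable.

(iii) An element of $\Omega(a,b)\cap(u^\f,v^\f)$ lies in $(u^\f,uv^\f)$ or in $(vu^\f,v^\f)$. So it equals $uc$ or $vc$, with $c$ in the same intersection. This proves the first claim. Applying it to a point with dense orbit gives $K\subseteq X_{u,v}$. Since $uv^\f\notin K$, we get $\dim K<\dim X_{u,v}\le\dim\Omega(a,b)$ by (ii).
\end{proof}

Now let $Z=\Omega(\al,\be)$ be an SFT. We may take $\al,\be$ to be its extremes. Directly from the definition,
\begin{equation}\label{e51}
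wc,\ wc'',\ c'\in Z\ \text{ and }\ c\lle c'\lle c''\quad\Longrightarrow\quad wc'\in Z .
\end{equation}
Present $Z$ by the graph whose vertices are its words of length $N$, where $N$ is the length of the forbidden words. The \emph{components} of $Z$ are the transitive SFTs given by the strongly connected components of this graph. A vertex or a component \emph{leads} to a component if a path joins them.

\begin{lemma}\label{l53}
If $h(Z)>0$, then $Z$ has a \emph{dominant} component $T$, whose dimension exceeds that of every other component for all weights. If $K\ne T$ is a component of positive entropy, then $(\al,\be)$ lies in the box of an admissible pair $(u,v)$ such that $K\subseteq X_{u,v}\setminus\{u^\f,v^\f\}$.
\end{lemma}

\begin{proof}
Let $C$ and $K$ be components of positive entropy such that $K$ does not lead to $C$. Let $W$ be the set of sequences in $Z$ all of whose vertices lead to $C$. This is a subshift without isolated points, it is disjoint from $K$, and it contains every element of $Z$ with a tail in $W$. Let $\al',\be'$ be its extremes.

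Choose $w0c,w1c'\in K$ with $|w|\ge N$. By \eqref{e51}, $w\al\in Z$. As $K$ does not lead to $C$, it follows that $\al\notin W$, so $\al'\prec\al$. Let $u$ be the longest common prefix of $\al'$ and $\al$. Then $\si^{|u|}\al'\lle\al'\prec\si^{|u|}\al$, so $u\al'\in W$ by \eqref{e51}. Hence $\al'\lle u\al'\lle\al'$, that is, $\al'=u^\f$. If $\al\lge u\be'$, then \eqref{e51} gives $u\be'\in W$, contrary to the maximality of $\al'$. So $\al\prec u\be'$. By symmetry $\be'=v^\f$ and $v\al'\prec\be\prec\be'$.

The pair $(u,v)$ is admissible. Indeed, $u$ begins with $01$ because $01$ occurs in $C$. If $u=w^k$ with $k\ge2$, then $\si^{|w|}\al$ begins with $0$ and exceeds $\al$, which is impossible. If $\be'$ were a shift of $\al'$, then $\al'$ would be isolated in $W$.

The component $K$ meets $(\al',\be')$. Otherwise the two sequences of $K$ chosen above would give $w\al'\in Z$, and $K$ would lead to $C$. So Lemma~\ref{l52}(iii) gives $K\subseteq X_{u,v}$ and $\dim K<\dim Z$.

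Consequently a component of maximal dimension leads to every component of positive entropy. Only one component $T$ of positive entropy can do so. For $K\ne T$ we take $C=T$ above.
\end{proof}

For $Q\in\db$ consider the SFTs
\[
Z_N=Z_N(Q):=\Omega(a_Q|_N1^\f,\ b_Q|_N0^\f),
\]
which decrease to $\vs_Q$. We always take $N$ so large that their components of positive entropy have bounded runs. A component of $Z_N$ containing neither of the words $a_Q|_N$, $b_Q|_N$ lies in $\us_Q$. If $h(Z_N)>0$, let $T_N=T_N(Q)$ be the dominant component.

\begin{lemma}\label{l54}
Suppose that $h(Z_N)>0$ for all $N$. If $Q\in\bb_2$, then $T_N\not\subseteq\us_Q$ for all $N$. Otherwise $T_N\subseteq\us_Q$ for all large $N$.
\end{lemma}

\begin{proof}
If $T_N\subseteq\us_Q$, then $T_N\subseteq\us_P\subseteq Z_N$ for $P$ near $Q$, so $H$ is constant there. Conversely, let $P'<Q<P''$ with $H(P')=H(P'')$. For large $N$ we have $Z_N\subseteq\us_{P''}$. If $T_N\not\subseteq\us_Q$, then $\vs_{P'}\cap T_N$ is a proper subshift of $T_N$. This gives $H(P')<h(T_N)\le H(P'')$, a contradiction.
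\end{proof}

\begin{lemma}\label{l55}
Let $Z$ and $T$ be as in Lemma~\ref{l53}, and fix any weights. There is $\ep>0$ with the following property. If $a_P\in\vs_P\subseteq Z$, and the $\omega$-limit set of $a_P$ is a basic set $X\subseteq T$ with $\dim X>\dim T-\ep$, then $P\in\bb_2$.
\end{lemma}

\begin{proof}
We have $\dim X_{u,v}\to0$ as $|u|+|v|\to\f$, and $\dim(T\cap X_{u,v})<\dim T$ unless $T\subseteq X_{u,v}$. So we can choose $\ep$ such that $X\subseteq X_{u,v}$ implies $T\subseteq X_{u,v}$.

Suppose that $P\notin\bb_2$. For large $N$ we have $Z_N(P)\subseteq Z$ and $T_N(P)\subseteq\us_P$. Let $K$ be the component of $Z_N(P)$ containing $X$. If $K=T_N(P)$, then \eqref{e51} gives $wa_P\in Z_N(P)$ for some long word $w$ of $K$. Every vertex of $a_P$ leads back to $K$, so $a_P\in K\subseteq\us_P$, which is false.

Hence $K\ne T_N(P)$. Lemma~\ref{l53} gives an admissible pair with $X\subseteq X_{u,v}$ and $\Omega(u^\f,v^\f)\subseteq Z$. Then $T\subseteq X_{u,v}$. The set $X'$ of Lemma~\ref{l52}(ii) lies in a component of $Z$ and has dimension at least $\dim T$. So $X'\subseteq T\subseteq X_{u,v}$, a contradiction.
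\end{proof}

\begin{lemma}\label{l56}
Let $Q\in\overline{\ub_2}$. Then $a_Q$ and $b_Q$ lie in one component $K_N$ of $Z_N$. It has positive entropy, it contains $a_P$ and $b_P$ for all $P\in\ub_2$ near $Q$, and $K_N$ decreases to $K_Q$. Moreover,
\[
Q\notin\bb_2\iff K_N\ne T_N\text{ for some }N\iff(a_Q,b_Q)\text{ lies in the box of an admissible pair}.
\]
\end{lemma}

\begin{proof}
First let $P\in\ub_2$, $a=a_P$ and $b=b_P$. Put $I_n:=f_{a|_n}^{-1}([1-r_1-\ep,1-r_1])$. These intervals grow, so there is a least $n\ge1$ such that $I_n$ meets the hole. Their right endpoints $\pi_P(\si^na)$ lie outside the hole. Hence $n\to\f$ as $\ep\to0$, and $I_n$ contains $r_0=\pi_P(b)$. Thus $a|_nb\in\vs_P$ for arbitrarily large $n$, and likewise with $a$ and $b$ exchanged. So $a$ and $b$ lie in one component of any SFT containing $\vs_P$. This component has positive entropy, as $a$ is not periodic.

Now let $P\to Q$ within $\ub_2$. Any limit point of $a_P$ lies in $\vs_Q$ and has $S_Q=1$, so it equals $a_Q$ by Lemma~\ref{l41}. Thus $a_P\to a_Q$, and likewise $b_P\to b_Q$. The first claims follow, with $K_N$ the component containing the word $a_Q|_N$.

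Every other component of $Z_N$ lies in $\us_Q$, so Lemma~\ref{l54} gives the first equivalence. If $(a_Q,b_Q)$ lies in a box, so do the extremes of $Z_N$ for large $N$, and $K_N\ne T_N$ by Lemma~\ref{l52}(iii). Conversely, if $K_N\ne T_N$, take $(u,v)$ from Lemma~\ref{l53}. The periodic sequence $u^\f$ is not in $K_N$, so it does not begin with $a_Q|_N$. Hence $u^\f\prec a_Q\prec uv^\f$, and similarly for $b_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m3}]
Let $Q\in\overline{\ub_2}$. By Lemmas~\ref{l56} and~\ref{l43}(i) and by \eqref{e41}, $\dloc(\ub_2,Q)\le2\dim_QK_N$ for each $N$. The extremes $\al,\be$ of $K_N$ begin with $a_Q|_N$ and $b_Q|_N$, so $Q(\al,\be)\to Q$ as $N\to\f$. Local dimension is upper semicontinuous, so \eqref{e45} with $Y=K_N$ gives the matching lower bound. This proves \eqref{eloc}.

From now on let $Q\in\db$ and $s:=\dim_H\uu_Q=\lim_N\dim_QT_N>0$.

We prove (b). If (i) holds, then $K_N=T_N$ for all $N$. By Lemma~\ref{l55}, the points used to prove \eqref{e45} for $Y=K_N$ lie in $\bb_2$ once $\ep$ is small. So the argument just given proves (ii). Since \eqref{eloc} is at most $2s$, (ii) implies (iii). If (iii) holds, then $Q\in\overline{\ub_2}$. If $Q$ were not in $\bb_2$, then for large $N$ we would have $\dim_QK_N<\dim_QT_N\le s$, contrary to \eqref{eloc}. So (iii) implies (i).

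We prove (a). As $\bb_2$ is closed, we may assume that $Q\in\bb_2$. Let $P\in\bb_2$ be close to $Q$. Then $S_P(c)=1$ for some $c\in\vs_P\subseteq Z_N$. Indeed, otherwise $Z_n(P)\subseteq\us_P$ for large $n$, and $H$ is constant near $P$.

Fix a long word $w$ of $Z_N$, say with $w_1=0$, and put $\eta:=r_w(Q)^{e^{-\de}}$. In the ball $\Delta(P,Q)<\de$, the function $S_P(c)$ varies by $O(\eta)$ over the sequences $c$ beginning with $w$. It has bounded gradient in $P$, and $r_0\,\partial S/\partial r_0\ge S$. So the $P$ with $S_P(c)=1$ for some such $c$ lie within $O(\eta)$ of a Lipschitz graph. They can be covered by $O(1/\eta)$ squares of side $\eta$. Summing over the words $w$ of a given length, we see that $\bb_2$ has dimension at most $1+e^\de\dim_QZ_N$ near $Q$. Hence $\dloc(\bb_2,Q)\le1+s$.

For the lower bound, Lemma~\ref{l54} and symmetry let us assume that $T_N$ contains the word $a_Q|_N$ for infinitely many $N$. For such $N$, let $\al,\be$ be the extremes of $T_N$, and put $\be':=\min\{\be,b_Q\}$. Then $P_0:=Q(\al,\be')$ tends to $Q$ as $N\to\f$, and $\vs_P\subseteq Z_N$ for $P$ near $P_0$. Increase both coordinates of $P_0$ slightly, and then follow the flow in \eqref{e44} until $F_\al=0$. This gives a point $P_1$ close to $P_0$ with $S_{P_1}(\al)=1$ and $S_{P_1}(\be')<1$.

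Take $E$ from Lemma~\ref{l44} for $Y=T_N$, with $\ep$ small and $n$ large. For each $a\in E$, every horizontal line sufficiently close to $P_1$ contains a point $P$ near $P_1$ with $S_P(a)=1$ and $S_P(\be')<1$. Since $a\in\Omega(a,\be')$, Lemma~\ref{l41} gives $a=a_P\in\vs_P$. So $P\in\bb_2$ by Lemma~\ref{l55}. By Lemma~\ref{l43}(ii), each of these lines meets $\bb_2$ in dimension at least $e^{-\de}(\dim_QT_N-\ep)$, where $\de$ bounds the distance of the points $P$ from $Q$. By Marstrand's slicing inequality \cite[Chapter 7]{Fa}, the dimension of $\bb_2$ near $P_1$ exceeds this number by at least $1$. Letting $\ep\to0$ and $N\to\f$ gives $\dloc(\bb_2,Q)\ge1+s$.
\end{proof}

\section{Hausdorff dimension of $\ub_2\setminus\bb_2$}\label{s6}

For an admissible pair let $\ub_2(u,v)$ be the set of $Q\in\ub_2$ for which $(a_Q,b_Q)$ lies in the box of $(u,v)$. By Lemma~\ref{l56},
\begin{equation}\label{e61}
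\ub_2\setminus\bb_2=\bigcup_{(u,v)}\ub_2(u,v).
\end{equation}
We show that the dimension in each box is decided at its corner $Q^*:=Q(uv^\f,vu^\f)$. For one base the corresponding result is \cite[Theorem 4.1]{ABK}.

\begin{theorem}\label{t61}
For every admissible pair, $\dim_H\ub_2(u,v)=2s(u,v)$, where $s(u,v)$ is the solution of $r_u(Q^*)^s+r_v(Q^*)^s=1$.
\end{theorem}

Take $Y=X_{u,v}$ in Lemma~\ref{l44}. By Lemma~\ref{l52}(i), the resulting pairs lie in the box. So $Q^*$ is a limit of points of $\ub_2(u,v)$, and the proof of \eqref{e45} gives the lower bound.

For the upper bound fix $Q\in\ub_2(u,v)$, and write $a=a_Q$, $b=b_Q$, $\pi=\pi_Q$. By Lemma~\ref{l52}(iii), $a,b\in\{u,v\}^\N$. As they are the extremes of $\vs_Q$, they begin with $uv^mu$ and $vu^nv$ for some $m,n\ge1$. The maps $f_u$ and $f_v$ fix the two endpoints of the interval
\[
I:=[\pi(u^\f),\pi(v^\f)],
\]
so $\pi(\{u,v\}^\N)\subseteq I$.

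\begin{lemma}\label{l62}
We have $\theta\ge1/2$. Up to order, $(r_u,r_v)$ is bounded coordinatewise by $(0.3,0.2)$ if $(u,v)$ is $(01,100)$ or $(011,10)$, and otherwise by one of
\begin{equation}\label{e62}
(0.227,0.227),\qquad(0.344,0.08),\qquad(0.28,0.15).
\end{equation}
In particular $r_u,r_v\le0.344$, $\ r_u+r_v\le1/2$ and $\sqrt{r_u}+\sqrt{r_v}\le1$, so that $r_ur_v\le1/16$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1(ii)]{KSZ}, $\theta(P)\ge1/2$ whenever $\us_P$ is uncountable. This applies to every $P>Q$, since $K_N\subseteq\us_P$ for large $N$. So $\theta\ge1/2$. With $x=r_0$ and $y=r_1$, this reads $y\le2(1-x)/(2-x)$. Maximizing over $x$, at $2-\sqrt2$ and at $(7-\sqrt{17})/4$ respectively, we find
\[
xy<0.344,\qquad x^2y<0.227,
\]
and by symmetry $xy^2<0.227$. This settles the case $|u|,|v|\ge3$.

Otherwise we may assume that $u=01$. Put $p:=xy=r_u$. The word $11$ does not occur in $v^\f$, and $v\ne10$. So $v$ begins with $100$ and ends with $0$. If $v$ has at least two ones, it has at least three zeros, and $r_v\le x^3y^2<0.08$.

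If $v=10^k$ with $k\ge3$, then $S_Q(a)=S_Q(b)=1$ gives $x+p\le1$ and $y(1+x+x^2+x^3)\le1$. Hence $r_v\le x^2(1-x)<0.15$. Also
\[
1/p\ge1/x+1+x+x^2\ge1/x+2x+3/4\ge2\sqrt2+3/4,
\]
so $p<0.28$.

Finally let $v=100$, so that $r_v=xp$. We have $a=01100c$ and $b=10001c'$ with $\pi(c),\pi(c')\in I$. Therefore
\[
x+p+\frac{x^2p^2}{1-p}\le1,\qquad p\Big(\frac1x+1+x\Big)+p^3(1+x)\le1.
\]
If $p\ge0.3$, the first inequality forces $x<0.65$, and then the left side of the second exceeds $1.001$. So $p<0.3$. If $xp\ge0.2$, then $x+p\ge0.2/p+p>0.96$ and $x^2p^2\ge0.04$, contrary to the first inequality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t61}]
By \eqref{eloc} and the countable stability of Hausdorff dimension, it suffices to show that $\dim_QK_Q\le s(u,v)$. Let $\de:=\Delta(Q,Q^*)$. By \eqref{e43} and symmetry we may assume that $\de\le|F_{uv^\f}(Q)|$.

Put $g:=\pi(uv^\f)-\pi(a)$ and $g':=\pi(b)-\pi(uv^\f)$. The point $\pi(uv^\f)$ is the right endpoint of both $f_u(I)$ and $f_{uv^m}(I)$. Since $\pi(a)\in f_{uv^m}(I)$ and $\pi(b)\in f_v(I)$,
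\[
0\le g\le r_ur_v^m|I|,\qquad g'\ge(1-r_u-r_v)|I|.
\]
With $t:=\pi(\si^2(uv^\f))$, \eqref{e42} gives $g/g'=(t-\theta)/(1-t)$. So by Lemma~\ref{l62},
\begin{equation}\label{e63}
e^\de\le\frac{t(1-\theta)}{(1-t)\theta}=1+\frac g{\theta g'}\le1+4r_ur_v^m .
\end{equation}

The set $K_Q$ lies in $X_{u,v}$ and avoids the word $uv^{m+1}$. So each of its elements has a tail which is $v^\f$ or a concatenation of the words $u,uv,\dots,uv^m$. Hence $\dim_QK_Q\le s$, where $z_0:=r_u^s$ and $z_1:=r_v^s$ satisfy $z_0(1+z_1+\dots+z_1^m)=1$. Equivalently,
\begin{equation}\label{e64}
z_0+z_1=1+z_0z_1^{m+1}.
\end{equation}
In particular $s\le1/2$, by Lemma~\ref{l62}. We claim that
\begin{equation}\label{e65}
\de\le\frac e2\,z_0z_1^{m+1}.
\end{equation}

If $m\ge2$, then
\[
z_0z_1^{m+1}\ge(r_ur_v^{m+1})^{1/2}\ge(r_ur_v)^{-1/2}r_ur_v^m\ge4r_ur_v^m\ge\de .
\]
Now let $m=1$, so that $z_0=1/(1+z_1)$. If $z_1\ge1/2$, then $z_0z_1^2\ge1/6$, and \eqref{e63} gives $\de\le\log(5/4)<e/12$. If $z_1<1/2$, then $z_0>2/3$, so $1/s>\log0.344/\log(2/3)>2.63$. Hence $r_v=z_1^{1/s}<2^{-0.63}z_1^2$, and
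\[
\de\le4r_ur_v<0.9\,z_1^2<\frac e3z_1^2<\frac e2z_0z_1^2 .
\]
This proves \eqref{e65}.

For $z\in(0,1)$ the function $t\mapsto z^{e^t}$ has derivative at least $-1/e$. So \eqref{e41}, \eqref{e64} and \eqref{e65} give
\[
r_u(Q^*)^s+r_v(Q^*)^s\ge z_0^{e^\de}+z_1^{e^\de}\ge z_0+z_1-\frac{2\de}e\ge1 .
\]
Thus $s\le s(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m4}]
By \eqref{e61} and Theorem~\ref{t61}, $\dim_H(\ub_2\setminus\bb_2)=2\sup s(u,v)$, the supremum being over all admissible pairs. The bounds of Lemma~\ref{l62} hold at $Q^*$ by continuity. For each pair of numbers in \eqref{e62}, the sum of their powers with exponent $0.47$ is less than $1$. So $s(u,v)<0.47$, except possibly for the admissible pair $(01,100)$ and its mirror image $(011,10)$.

For $(u,v)=(01,100)$ put $x=r_0(Q^*)$ and $p=r_u(Q^*)$, so that $r_v(Q^*)=xp$. The equations $S(01(100)^\f)=S(100(01)^\f)=1$ read
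\[
x+\frac p{1-xp}=1,\qquad\frac px+p+\frac{xp}{1-p}=1.
\]
The first gives $p=(1-x)/(1+x-x^2)$, and the second then becomes $2x^3-3x^2-2x+2=0$. This polynomial decreases on $[0,1]$, so $x=\xi$ and $p\approx0.289169$. Hence $s(01,100)=s^*\approx0.478426$. As this exceeds $0.47$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AlBK} R. Alcaraz Barrera, S. Baker and D. Kong, Entropy, topological transitivity, and dimensional properties of unique $q$-expansions, \emph{Trans. Amer. Math. Soc.} 371 (2019).
\bibitem{ABK} P. Allaart, S. Baker and D. Kong, Bifurcation sets arising from non-integer base expansions, arXiv:1706.05190.
\bibitem{AK1} P. Allaart and D. Kong, On the continuity of the Hausdorff dimension of the univoque set, \emph{Adv. Math.} 354 (2019).
\bibitem{AK2} P. Allaart and D. Kong, Relative bifurcation sets and the local dimension of univoque bases, arXiv:1809.00323.
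\bibitem{BSV} M. Barnsley, W. Steiner and A. Vince, Critical itineraries of maps with constant slope and one discontinuity, \emph{Math. Proc. Cambridge Philos. Soc.} 157 (2014).
\bibitem{Ba} L. Barreira, A non-additive thermodynamic formalism and applications to dimension theory of hyperbolic dynamical systems, \emph{Ergodic Theory Dynam. Systems} 16 (1996).
\bibitem{VKL} M. de Vries, V. Komornik and P. Loreti, Topology of the set of univoque bases, \emph{Topology Appl.} 205 (2016).
\bibitem{Di} Y. Ding, Renormalization and $\alpha$-limit set for expanding Lorenz maps, \emph{Discrete Contin. Dyn. Syst.} 29 (2011).
\bibitem{Fa} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.
\bibitem{Ho} F. Hofbauer, On intrinsic ergodicity of piecewise monotonic transformations with positive entropy, \emph{Israel J. Math.} 34 (1979).
\bibitem{HAZ} Y. Hu, R. Alcaraz Barrera and Y. Zou, Topological and dimensional properties of univoque bases in double-base expansions, arXiv:2410.10069.
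\bibitem{KKLL} C. Kalle, D. Kong, W. Li and F. L\"u, On the bifurcation set of unique expansions, arXiv:1612.07982.
\bibitem{KKL} V. Komornik, D. Kong and W. Li, Hausdorff dimension of univoque sets and Devil's staircase, \emph{Adv. Math.} 305 (2017).
\bibitem{KSZ} V. Komornik, W. Steiner and Y. Zou, Unique double base expansions, arXiv:2209.02373.
\bibitem{LaM} R. Labarca and C. G. Moreira, Essential dynamics for Lorenz maps on the real line and the lexicographical world, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 683--694.
\bibitem{LiM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.
\bibitem{LSZ} J. Lu, W. Steiner and Y. Zou, Hausdorff dimension of double base expansions and binary shifts with a hole, arXiv:2509.04227.
\bibitem{Mo} C. G. Moreira, Geometric properties of the Markov and Lagrange spectra, \emph{Ann. of Math.} 188 (2018).
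\bibitem{Pe} M. Pedicini, Greedy expansions and sets with deleted digits, \emph{Theoret. Comput. Sci.} 332 (2005).
\end{thebibliography}

\end{document}
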